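\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\y}{\langle y\rangle}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}

\title{Blow-up estimates for the Yamabe equation\\
in dimensions 10 and 11: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Zhang determined the profile of large solutions of the Yamabe
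equation in dimensions $10$ and $11$, and the rates at which the Weyl
tensor and its first two derivatives vanish at the peaks. We give a short
self-contained proof of their theorem, subcritical exponents included. It
rests on one linear estimate, an identity of Obata type, and a comparison
argument at a stopping radius. It uses neither moving spheres nor the
theory of isolated simple blow-up points, and the algebra is done by hand.
\end{abstract}

\section{Introduction}

Let $(M^n,g)$ be a closed, connected, smooth Riemannian manifold, $n\ge3$.
By the theorem of Yamabe \cite{Y}, Trudinger \cite{T}, Aubin \cite{A} and
Schoen \cite{S1}, some metric conformal to $g$ has constant scalar
curvature. When the constant is positive, such metrics come from solutions
of
\begin{equation}\label{Y}
-L_gu=n(n-2)u^p,\qquad u>0,
\end{equation}
with $p=\frac{n+2}{n-2}$. Here $L_g=\Delta_g-c(n)R_g$ and
$c(n)=\frac{n-2}{4(n-1)}$. We fix $\epsilon>0$ and allow every exponent
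$1+\epsilon\le p\le\frac{n+2}{n-2}$.

Outside the conformal class of the round sphere, compactness of the set of
solutions is due to Schoen \cite{S3} in the locally conformally flat case,
to Li and Zhu \cite{LZhu} for $n=3$, to Druet \cite{D} for $n\le5$, and to
Marques \cite{M} and Li and Zhang \cite{LZ2} for $n\le7$. Li and Zhang
reduced it to the positive mass theorem for $n=8,9$ in \cite{LZ2} and for
$n=10,11$ in \cite{LZ3}. Khuri, Marques and Schoen \cite{KMS} did so for
$n\le24$, and compactness fails for $n\ge25$ \cite{B2,BM}. See \cite{GLM}
for a recent account. Our subject is the main theorem of \cite{LZ3}.

We first describe the profile which occurs in it. For $Q\in M$ there is a
smooth $\varphi>0$, with $\varphi(Q)=1$ and $d\varphi(Q)=0$, such that
$\bar g=\varphi^{4/(n-2)}g$ satisfies $\det\bar g=1+O(|x|^6)$ in its normal
coordinates $x$ at $Q$ \cite[Theorem 5.1]{LP}. We call these
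\emph{conformal normal coordinates}; the condition $\det\bar g\equiv1$ is a
special case. The construction is uniform when the point and the smooth
metric vary in compact sets, and we always make such a uniform choice. Put
\[
\omega=1+|y|^2,\qquad U=\omega^{-\frac{n-2}2},\qquad
\cL=\Delta+n(n+2)U^{\frac4{n-2}}.
\]
For $l=2,3$, restrict the term of degree $l$ in the Taylor series of
$R_{\bar g}$ to $\Sp$, subtract its mean, and call the result
$\tilde R^{(l)}(\theta)$. Let $f_l$ be the solution of
\begin{equation}\label{ode}
f_l''+\frac{n-1}rf_l'+\Big(n(n+2)U^{\frac4{n-2}}-\frac{l(l+n-2)}{r^2}\Big)f_l
=-r^lU,\qquad f_l(0+)=f_l(\infty)=0
\end{equation}
(see Appendix \ref{appB}), and let
$v^{(l)}(r\theta)=-c(n)\tilde R^{(l)}(\theta)f_l(r)$. The bubble and the
corrected bubble are
\[
\xi_{Q,\mu}=\Big(\frac{\mu}{1+\mu^2\dist_g(\cdot,Q)^2}\Big)^{\frac{n-2}2},
\qquad
\tilde\xi_{Q,\mu}(x)=\mu^{\frac{n-2}2}
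\big(U+\mu^{-4}v^{(2)}+\mu^{-5}v^{(3)}\big)(\mu x).
\]
The Weyl tensor is denoted by $W_g$.

\begin{thm}[Li--Zhang \cite{LZ3}]\label{global}
Let $n=10$ or $11$. There is $C=C(M,g,\epsilon)$ such that every solution
$u$ of \eqref{Y} on $M$ has local maximum points $P_1,\dots,P_m$,
$1\le m\le C$, with the following properties, where
$\mu_i=u(P_i)^{2/(n-2)}$. First,
\begin{gather}
\dist_g(P_i,P_j)\ge C^{-1},\qquad u(P_j)\le Cu(P_i)\qquad(i\ne j),
\label{sep}\\
C^{-1}\sum_i\xi_{P_i,\mu_i}\le u\le C\sum_i\xi_{P_i,\mu_i}\quad\text{on }M.
\label{sum}
\end{gather}
Second, at each $P=P_i$,
\begin{equation}\label{weyl}
\begin{gathered}
|W_g(P)|\le Cu(P)^{-\frac{n-6}{n-2}},\qquad
|\nabla W_g(P)|\le Cu(P)^{-\frac{n-8}{n-2}},\\
|\nabla^2W_g(P)|\le
\begin{cases}C\big(\log(2+u(P))\big)^{-1/2},&n=10,\\
Cu(P)^{-\frac{n-10}{n-2}},&n=11.\end{cases}
\end{gathered}
\end{equation}
Third, in conformal normal coordinates at $P=P_i$, with $\mu=\mu_i$ and for
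$|x|\le1/C$,
\begin{equation}\label{profile}
\big|\nabla^j(u/\varphi-\tilde\xi_{P,\mu})(x)\big|\le
Cu(P)^{\frac{n-14+2j}{n-2}}(1+\mu|x|)^{8-n-j},\qquad j=0,1,2.
\end{equation}
\end{thm}

\begin{cor}\label{energy}
For $n=10,11$ the solutions of \eqref{Y} on $M$ satisfy
$\|u\|_{H^1}\le C(M,g,\epsilon)$.
\end{cor}

As in \cite{LZ3}, the theorem is deduced from a local one.

\begin{thm}\label{local}
Let $n=10$ or $11$. Let $g$ be a smooth metric on $B_{r_0}\subset\R^n$ with
$\frac12I\le(g_{ij})\le2I$ and $\|g_{ij}\|_{C^5}\le\bar a$. Let $u$ solve
\eqref{Y} in $B_{r_0}$, with
\[
\nabla u(0)=0,\qquad 1\le\sup u\le\bar b\,u(0),
\]
and put $\mu=u(0)^{2/(n-2)}$. There are $\delta,C>0$, depending only on
$\epsilon,\bar a,\bar b,r_0$, for which the following hold.

{\rm(i)} The estimates \eqref{weyl} hold at $P=0$, and
\begin{equation}\label{two}
C^{-1}u(0)U(\mu x)\le u(x)\le Cu(0)U(\mu x)\qquad\text{for }|x|\le\delta.
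\end{equation}
In particular $u(0)u(x)|x|^{n-2}\le C$ there.

{\rm(ii)} Suppose also that $x$ are conformal normal coordinates, with
factor $\varphi$ (for instance $\varphi\equiv1$), and that
$\|g_{ij}\|_{C^6}+\|\log\varphi\|_{C^6}\le\bar a$. Then \eqref{profile}
holds with $P=0$ for $|x|\le\delta$.
\end{thm}

\begin{rem}
In Theorem \ref{global} we have made the dependence on $\epsilon$ and the
bound on $m$ explicit, and we write $\log(2+u(P))$ so that small solutions
are covered. The local theorem is stated in \cite{LZ3} with a $C^5$ bound
throughout. We prove (i) under that bound. The constant in (ii) cannot
depend on the $C^5$ norm alone, as Appendix \ref{appC} shows. This has no
effect on Theorem \ref{global}.
\end{rem}

We know of two earlier routes to such estimates. Li and Zhang use moving
spheres with four auxiliary functions, starting from the decay rates of
\cite{LZ2} and the curvature identities of Hebey and Vaugon \cite{HV}.
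Khuri, Marques and Schoen analyze isolated simple blow-up points, prove that
a quadratic form is positive, and then show in turn that isolated blow-up
points are simple and that all blow-up points are isolated. The recent proof
of Gong, Kim and Wei \cite{GKW} also passes through isolated simple points;
it expresses the form by a second variation on the sphere and checks the
signs by exact computer calculation. These last two proofs reach $n=24$,
which ours does not. In dimensions $10$ and $11$, three devices shorten the
argument.

\begin{enumerate}
\item For the rescaled solution $v$ we work on the largest ball $B_T$ in
which
\[
v(y)\le2U(y)+(T-|y|)^{2-n}.
\]
A point of equality acts as a second pole of definite strength, however
close it is to $\partial B_T$. A single comparison therefore replaces both
the proof of simplicity and the proof of isolation.
\item We write the Pohozaev identity with the trace-free Ricci tensor. Its
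interior term is then a product of two small factors. Curvature is needed
only to first order, and no estimate has to be iterated.
\item The quadratic form is not diagonalized. We split off one explicit
tensor, and the Poincar\'e and Cauchy--Schwarz inequalities on $\Sp$ do the
rest.
\end{enumerate}

Much is borrowed. Playing the Pohozaev identity against the regular part of
a limiting harmonic function is Schoen's idea; see \cite{S3,LZhu}. The form
of the identity that we use is also his \cite{S2}, and goes back to Obata
\cite{O}. The radius $T$ is a variant of Druet's radius of influence
\cite{D}, with a boundary weight of the kind used in point selection
arguments. Estimates are also first proved on balls where a bubble
comparison holds in \cite{GKW}, and moving spheres are avoided in a related
problem, by other means, in \cite{HJWXZ}. The linear estimate follows Chen
and Lin \cite{CL}, as do those of \cite{M,LZ2,LZ3,KMS}. That the correction
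$v^{(2)}$ contributes with a good sign was found in \cite{LZ3}. The
expansion of $\log\bar g$, the quadratic form, the rational correctors and
the splitting according to the double divergence come from \cite{B1,KMS}.

Besides \cite{LP} and standard linear elliptic theory, we use only the
following two results.
\begin{itemize}
\item[(L)] \cite{GS,CGS} If $1<p\le\frac{n+2}{n-2}$ and $v>0$ solves
$-\Delta v=n(n-2)v^p$ in $\R^n$, with $v(0)=1$ and $\nabla v(0)=0$, then
$p=\frac{n+2}{n-2}$ and $v=U$.
\item[(N)] \cite{CL} If $\cL z=0$ in $\R^n$ and $z\to0$ at infinity, then
$z$ is a linear combination of $\partial_1U,\dots,\partial_nU$ and
$\frac{n-2}2U+y\cdot\nabla U$. In particular $z=0$ if $z(0)=0$ and
$\nabla z(0)=0$.
\end{itemize}

Theorem \ref{local} is proved in Section \ref{sec2} and Theorem
\ref{global} in Section \ref{sec3}. The calculations with polynomials are in
Appendices \ref{appA} and \ref{appB}.

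\section{The proof of Theorem \ref{local}}\label{sec2}

In this section $c,C>0$ depend only on $\epsilon,\bar a,\bar b,r_0$. We have
$u(0)\ge1/\bar b$. If $u(0)$ is bounded above, the Harnack and Schauder
estimates bound $\log u$ in $C^2(B_{r_0/2})$, and all the assertions follow.
So we assume throughout that $u(0)$ is large.

\subsection{The set up}

Let $\cH_k$ be the space of symmetric matrices $h$ whose entries are
homogeneous polynomials of degree $k$ and which satisfy
$\operatorname{tr}h=0$ and $h(y)y=0$. We write $\|\cdot\|$ for the norm of
$L^2(\Sp)$, and
\[
(\dv h)_i=\partial_jh_{ij},\qquad \dv^2h=\partial_i\partial_jh_{ij},\qquad
\dot h_{ij}=y\cdot\nabla h_{ij}.
\]

In conformal normal coordinates the Gauss lemma gives $(\log\bar g)x=0$, and
$\operatorname{tr}\log\bar g=O(|x|^6)$. Under the hypotheses of (ii) we
therefore have, for both $N=5$ and $N=6$,
\begin{equation}\label{normal}
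\bar g=\varphi^{\frac4{n-2}}g=\exp(H_2+\dots+H_{N-1})+e,\qquad
H_k\in\cH_k,\quad\|H_k\|\le C,
\end{equation}
where $|\partial^je|\le C|x|^{N-j}$ for $j\le3$. In case (i) we pass to the
factor $\varphi$ and the conformal normal coordinates of the fourth order
Taylor polynomial of $g$ at $0$. These polynomials form a bounded family, so
$\varphi$ and the change of coordinates are uniformly smooth near $0$, and
\eqref{normal} holds with $N=5$. The assertions of (i) are not affected by
this change of coordinates.

Put
\[
\tau=\frac{n+2}{n-2}-p,\qquad\lambda=u(0)^{-\frac{p-1}2},\qquad
v(y)=\frac{(u/\varphi)(\lambda y)}{u(0)},\qquad|y|\le\frac{4\delta_0}\lambda,
\]
where $\delta_0>0$ is a small constant. Until Subsection \ref{end}, $g$ and
$\varphi$ stand for $\bar g_{ij}(\lambda y)dy^idy^j$ and
$\varphi(\lambda y)$. By conformal covariance,
\begin{equation}\label{veq}
-L_gv=n(n-2)\varphi^{-\tau}v^p,\qquad 0<v\le C_0,\qquad v(0)=1,\qquad
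\nabla v(0)=0 ,
\end{equation}
with a constant $C_0$. Elliptic estimates and (L) show that $\tau\to0$ and
$v\to U$ in $C^2_{\rm loc}(\R^n)$ as $u(0)\to\infty$, uniformly over all
admissible metrics, exponents and solutions. In particular we may assume
$(n-2)(p-1)\ge3$.

Lower bounds will come from truncated fundamental solutions. For
$|a|\le\delta_0/\lambda$ let
\[
\Gamma_a(y)=s^{2-n}\Big(1-\frac{\lambda s}{2\delta_0}\Big)_+,\qquad
s^2=g_{ij}(a)(y-a)^i(y-a)^j .
\]
For small $\delta_0$ this function has compact support in
$B_{4\delta_0/\lambda}$.

\begin{lem}\label{barrier}
Let $\Gamma$ be a finite sum of positive multiples of functions $\Gamma_a$,
and let $K\subset B_{4\delta_0/\lambda}$ be a compact set with the poles in
its interior. If $\Gamma\le v$ on $\partial K$, then $\Gamma\le v$ outside
$K$.
\end{lem}

\begin{proof}
The operator $L_g$ differs from the Laplacian of the constant metric $g(a)$
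by $O(\lambda s)\partial^2+O(\lambda)\partial+O(\lambda^2)$. Hence, for small
$\delta_0$,
\[
L_g\Gamma_a\ge\lambda\Big(\frac{n-3}{2\delta_0}-C\Big)s^{1-n}>0
\qquad\text{where }0<s<2\delta_0/\lambda .
\]
If the lemma fails, then $\Gamma/v$ attains its maximum $t>1$ over the
complement of $K$ at some point $y_1$. Let $\Gamma'$ be the sum of those
terms of $\Gamma$ which are positive at $y_1$. Then $\Gamma'-tv$ has the
local maximum $0$ at $y_1$. This contradicts $L_g\Gamma'>0>L_gv$.
\end{proof}

Let $T$ be the largest number in $(0,\delta_0/\lambda]$ such that
\begin{equation}\label{stop}
v(y)\le2U(y)+(T-|y|)^{2-n}\qquad\text{for }|y|<T.
\end{equation}
Since $v\to U$ locally, $T\to\infty$ as $u(0)\to\infty$. Our aim is to show
that $T\ge c/\lambda$.

Let $\y=\omega^{1/2}$. We write $F=O_j(G)$ if $|\partial^iF|\le CG\y^{-i}$
for $0\le i\le j$. Lemma \ref{barrier} with $K=\overline{B_1}$ gives
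$v\ge c\Gamma_0$ outside $B_1$. By \eqref{stop} we have $v\le CU$, and hence
$v^{p-1}\le C\y^{-3}$, in $B_{3T/4}$. Interior estimates on balls of radius
comparable to $\y$ now give
\begin{equation}\label{rough}
v\ge cU,\qquad v=O_2(U)\qquad\text{in }B_{T/2}.
\end{equation}

\subsection{Estimate of $v$ in $|y|\le T/4$}

Let $N\in\{5,6\}$ be such that \eqref{normal} holds. With sums over
$2\le k\le N-1$, put
\[
h_k=\lambda^kH_k,\qquad h=\sum h_k,\qquad a_k=\|h_k\|,
\]
\[
\beta(y)=\sum a_k\y^k+\lambda^N\y^N,\qquad\eta=a_2^2+\tau+T^{-N}.
\]
The function $\beta$ bounds the first order terms below, and $\eta\y^N$
bounds all the errors. Indeed $\beta^2\le C(a_2^2\y^4+\lambda^6\y^6)$ and
$\lambda\le1/T$, so that in $B_T$
\begin{equation}\label{sizes}
\beta\le C\lambda^2\y^2,\quad\beta^2\le C\eta\y^N,\quad
g-I=O_3(\beta),\quad g-I-h=O_3(\eta\y^N).
\end{equation}

By Lemma \ref{A1}, $\dv^2h_k$ vanishes for $k=2,3$ and is harmonic for
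$k=4,5$. Let $q_2,q_3$ be the quadratic polynomials in $\omega$ given by
\eqref{q}, and set
\[
\psi=-c(n)\,\omega^{-n/2}\sum_{k=4}^{N-1}q_{k-2}\dv^2h_k .
\]
Then $\psi=O_3(\beta U)$, $\psi(0)=0$ and $\nabla\psi(0)=0$. Lemma \ref{B1}
gives $\cL\psi=c(n)(\dv^2h)U$.

\begin{prop}\label{linear}
In $B_{T/4}$ we have $v=U+\psi+O_2(\eta\y^NU)$.
\end{prop}

\begin{proof}
Let $\Phi=U+\psi$. For small $\delta_0$ it lies between $U/2$ and $2U$ in
$B_T$. Since $\operatorname{tr}h=0$, \eqref{sizes} gives
\begin{align*}
L_g\Phi&=\Delta U+\Delta\psi-\partial_i(h_{ij}\partial_jU)-c(n)(\dv^2h)U
+O_1(\eta\y^{N-n}),\\
\varphi^{-\tau}\Phi^p&=U^{\frac{n+2}{n-2}}
+\tfrac{n+2}{n-2}U^{\frac4{n-2}}\psi+O_1(\eta\y^{N-n}).
\end{align*}
In the second line we also used $(\varphi\Phi)^{-\tau}=1+O_1(\tau\y)$. As
$U$ is radial, $h_{ij}\partial_jU=0$. Hence $z=v-\Phi$ satisfies
\[
L_gz+Vz=O_1(\eta\y^{-\gamma-2})\quad\text{in }B_{T/2},\qquad
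\gamma=n-2-N\ge2,
\]
where $V=n(n-2)p\,\varphi^{-\tau}\int_0^1(\Phi+tz)^{p-1}dt$. By
\eqref{rough}, $V=O_1(\y^{-3})$.

We have $\Delta|y|^{-\gamma}=-\gamma N|y|^{-\gamma-2}$. So if $\delta_0$ is
small and $A$ is a large constant, then
\[
(L_g+V)|y|^{-\gamma}\le-|y|^{-\gamma-2}\qquad\text{for }A\le|y|\le T/2 .
\]
Having a positive strict supersolution, $L_g+V$ obeys the comparison
principle on this annulus. On the outer boundary
$|z|\le CT^{2-n}\le C\eta T^{-\gamma}$. With $Z=\sup_{B_A}|z|$ we obtain
\[
|z|\le C(\eta+Z)\y^{-\gamma}\qquad\text{in }B_{T/2}.
\]

Suppose that $Z/\eta\to\infty$ along a sequence with $u(0)\to\infty$. Then a
subsequence of $z/Z$ converges in $C^1_{\rm loc}$ to a nonzero solution of
$\cL z_\infty=0$ which tends to zero at infinity and vanishes at the origin
together with its gradient. This contradicts (N). So $Z\le C\eta$. The
bounds for the derivatives follow from Schauder estimates.
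\end{proof}

\subsection{The Pohozaev identity}

In this subsection and the next, $N=5$. Put $w=v^{-2/(n-2)}$ and
$\hat g=w^{-2}g$. The scalar curvature and the trace-free Ricci tensor of
$\hat g$ are
\begin{equation}\label{E}
\hat R=4n(n-1)(\varphi v)^{-\tau},\qquad
E=\big(\Ric_g+(n-2)w^{-1}\nabla_g^2w\big)^\circ ,
\end{equation}
where $\circ$ denotes the trace-free part. Let $X=y^i\partial_i$. The Lie
derivative of $\hat g$ along $X$ is $w^{-2}\dot g$ plus a multiple of $g$,
and $\dv_{\hat g}E=\frac{n-2}{2n}d\hat R$ by the Bianchi identity. We apply
the divergence theorem for $\hat g$ to $E(X,\cdot)$ and express the result
in terms of $g$:
\begin{equation}\label{poho}
\cP(\rho):=\int_{\partial B_\rho}v^2E(X,\nu_g)\,d\sigma_g
=\frac12\int_{B_\rho}v^2\langle E,\dot g\rangle_g\,dV_g
+2(n-1)(n-2)\,\tau J,
\end{equation}
where $\nu_g$ is the outer unit normal and
$J=-\int_{B_\rho}\varphi^{-\tau}v^{p+1}X\log(\varphi v)\,dV_g$. Define
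\begin{equation}\label{D}
D(\rho)=a_2^2+a_3^2+a_4^2\log\rho\quad(n=10),\qquad
D(\rho)=a_2^2+a_3^2+a_4^2\quad(n=11).
\end{equation}

\begin{prop}\label{coercive}
There is a constant $\rho_0$ such that, for $\rho_0\le\rho\le T/4$,
\[
\cP(\rho)\ge c\big(\tau+D(\rho)\big)-CT^{-10}\rho^{12-n}.
\]
\end{prop}

\begin{proof}
By \eqref{rough} the integrand of $J$ is $O(\y^{1-2n})$. As $\rho$ and
$u(0)$ tend to infinity, $J$ therefore tends to
$-\int_{\R^n}U^{\frac{n+2}{n-2}}XU>0$. So we may assume $J\ge c$.

Next we expand $E$ to first order. By Proposition \ref{linear},
\eqref{rough} and \eqref{sizes},
\[
w=\omega+\phi+O_2(\eta\y^7),\qquad
\phi=-\frac{2\omega\psi}{(n-2)U}=O_2(\beta\omega).
\]
From $h(y)y=0$ we get
$y^k(\partial_ih_{jk}+\partial_jh_{ik}-\partial_kh_{ij})=-2h_{ij}-\dot h_{ij}$.
This evaluates the Christoffel term in $\nabla_g^2\omega$, and gives
\[
\nabla_g^2w=2g+\dot h+\partial^2\phi+O(\eta\y^5).
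\]
The term $2g$ does not contribute to \eqref{E}. With the usual linearization
of the Ricci tensor we find $E=\cE^\circ+O(\eta\y^3)$, where
\begin{equation}\label{cE}
\begin{gathered}
\cE_{ij}=\frac12\big(\partial_i(\dv h)_j+\partial_j(\dv h)_i-\Delta h_{ij}\big)
+\frac{n-2}\omega\big(\dot h_{ij}+\partial_i\partial_j\phi\big),\\
\phi=\frac{q_2\dv^2h_4}{2(n-1)} .
\end{gathered}
\end{equation}
We have $\cE=O(\beta/\omega)$, $\dot g=O(\beta)$,
$\dot g-\dot h=O(\eta\y^5)$ and $v^2/U^2=1+O(\beta+\eta\y^5)$. Together with
\eqref{rough} and \eqref{sizes} these yield
\[
v^2\langle E,\dot g\rangle_g\sqrt{\det g}
=U^2\,\cE\cdot\dot h+O(\eta\beta\y^3U^2).
\]
Proposition \ref{form} states that
$\int_{B_\rho}U^2\cE\cdot\dot h\ge cD(\rho)$ for large $\rho$.

It remains to integrate the error, in which $\eta=(a_2^2+\tau)+T^{-5}$.
Since $n\ge10$,
\[
(a_2^2+\tau)\int_{B_\rho}\beta\y^3U^2
\le C\lambda^2(a_2^2+\tau)\int_{\R^n}\y^{9-2n}\le C\lambda^2(a_2^2+\tau).
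\]
Since $n\le11$, we have $\int_{B_\rho}\y^8U^2\le C\rho^{12-n}$. So, for
$0<t<1$,
\[
T^{-5}\int_{B_\rho}\beta\y^3U^2
\le t\int_{B_\rho}\frac{\beta^2U^2}{\y^2}
+\frac{T^{-10}}t\int_{B_\rho}\y^8U^2
\le CtD(\rho)+\frac CtT^{-10}\rho^{12-n}.
\]
We fix $t$ small and recall that $\lambda\to0$. The proposition then follows
from \eqref{poho}.
\end{proof}

By \eqref{rough} and \eqref{E} we have $|E|\le C\y^{-2}$, so
$|\cP(\rho)|\le C\rho^{2-n}$. The choice $\rho=T/4$ gives
\begin{equation}\label{small}
\tau+D(T/4)\le CT^{2-n}.
\end{equation}
In particular $\eta\le CT^{-5}$, and Proposition \ref{linear} yields
\begin{equation}\label{close}
|v/U-1|\le C\y^2/T^2\qquad\text{in }B_{T/4}.
\end{equation}

\subsection{Estimate of the radius $T$}

\begin{prop}\label{radius}
$T\ge c/\lambda$.
\end{prop}

\begin{proof}
Otherwise there is a sequence with $u(0)\to\infty$ and $\lambda T\to0$. We
pass to subsequences freely. The metrics $g_{ij}(Tx)$ converge to the flat
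one, and $T^2v(Tx)^{p-1}\le CT^{-1}|x|^{-3}$ for $|x|\le\frac12$. Hence
$T^{n-2}v(Tx)$ converges in $C^2_{\rm loc}(B_{1/4}\setminus\{0\})$ to a
positive harmonic function $G$. By \eqref{close}, $|x|^{n-2}G(x)\to1$ as
$x\to0$. Therefore
\[
G(x)=|x|^{2-n}+b(x),\qquad b\text{ harmonic in }B_{1/4}.
\]

\emph{Step 1: $b(0)\le0$.} Fix $0<\sigma<\frac14$. By \eqref{E},
$T^{n-2}\cP(\sigma T)$ converges to
\[
(n-2)\int_{|x|=\sigma}\frac{G^2}{w_\infty}\,
(\partial^2w_\infty)^\circ\Big(x,\frac x{|x|}\Big),\qquad
w_\infty=G^{-\frac2{n-2}}=|x|^2-\frac{2b(0)}{n-2}|x|^n+O(|x|^{n+1}).
\]
The expansion may be differentiated twice. The trace-free Hessian of $|x|^2$
is zero, and that of $|x|^n$ has radial component $(n-1)(n-2)|x|^{n-2}$. So
the limit equals
\[
-2(n-1)(n-2)|\Sp|\,b(0)+O(\sigma).
\]
By Proposition \ref{coercive} it is at least $-C\sigma^{12-n}$. Now let
$\sigma\to0$.

\emph{Step 2: $b(0)>0$.} Equality holds in \eqref{stop} at some
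$y_0\in B_T$. Indeed, $v\le C_0$ makes \eqref{stop} automatic within a fixed
distance of the boundary, and $T<\delta_0/\lambda$, so otherwise $T$ could be
increased. Put $d=T-|y_0|$. Then $d^{2-n}\le v(y_0)\le C_0$, so $d\ge c$.
Since $v(y_0)>2U(y_0)$, \eqref{close} shows that $|y_0|\ge c_0T$ for a
constant $c_0\in(0,\frac14]$.

In the ball $B(y_0,c_0d/2)$ we have $|y|\ge c_0T/2\ge c_0d/2$ and
$T-|y|\ge d/2$. There \eqref{stop} gives $v\le Cd^{2-n}$, and hence
$v^{p-1}\le Cd^{-2}$, because $d\ge c$. By the interior gradient estimate,
$|\nabla v|+|\nabla U|\le Cd^{1-n}$ in $B(y_0,c_0d/4)$. So there is a
constant $c_1\in(0,c_0/4)$ such that
\[
v\ge2U+\tfrac12d^{2-n}\qquad\text{in }\overline{B(y_0,c_1d)}.
\]
On the boundary of this ball $\Gamma_0\le|y|^{2-n}\le2U$, and
$c_2\Gamma_{y_0}\le\frac12d^{2-n}$ for a constant $c_2>0$.

Given $0<t<1$, choose $A$ so large that $t|y|^{2-n}<U(y)$ on $\partial B_A$.
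On this sphere $v\to U$ and $\Gamma_{y_0}\to0$. Far along the sequence,
Lemma \ref{barrier} therefore applies with
$K=\overline{B_A}\cup\overline{B(y_0,c_1d)}$, and gives
\[
v\ge t\,\Gamma_0+c_2\Gamma_{y_0}\qquad\text{outside }K.
\]
Let $y_0/T\to x_0$, so that $c_0\le|x_0|\le1$. We rescale, pass to the limit
using $\lambda T\to0$, and then let $t\to1$. The result is
\[
G(x)\ge|x|^{2-n}+c_2|x-x_0|^{2-n}\qquad\text{for }0<|x|<c_0/2 .
\]
Thus $b(0)\ge c_2$, which contradicts Step 1.
\end{proof}

\subsection{The Weyl tensor, the profile, and the end of the proof}\label{end}

Now $T$ is comparable to $1/\lambda$. By \eqref{small},
$\tau\le C\lambda^{n-2}$, whence
\begin{equation}\label{scales}
\lambda\mu=u(0)^{\tau/2}=1+O(\lambda^{n-2}|\log\lambda|)=1+O(\lambda^6).
\end{equation}
So \eqref{rough} gives \eqref{two}. The rest of \eqref{small} reads
\[
\|H_2\|^2\le C\lambda^{n-6},\qquad\|H_3\|^2\le C\lambda^{n-8},\qquad
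\|H_4\|^2\le\begin{cases}C/|\log\lambda|,&n=10,\\ C\lambda,&n=11.\end{cases}
\]
The Weyl tensor of type $(1,3)$ is conformally invariant. By \eqref{normal},
for $j\le2$ its $j$-jet at $0$ is a polynomial in $H_2,\dots,H_{j+2}$ without
constant term. For the original metric we thus have
$|\nabla^jW_g(0)|\le C\sum_{k\le j+2}\|H_k\|$. This proves \eqref{weyl}, and
with it (i).

For (ii) we use Proposition \ref{linear} with $N=6$. By \eqref{small},
$\eta\le C\lambda^6$, so
\begin{equation}\label{last}
v=U+\psi+O_2(\lambda^6\y^{8-n})\qquad\text{for }|y|\le c/\lambda .
\end{equation}
For $l=2,3$, the term of degree $l$ in the Taylor series of $R_{\bar g}$ is
$\dv^2H_{l+2}$ plus nonlinear terms, each of which contains $H_2$. Also
$\dv^2H_{l+2}$ has mean zero on $\Sp$. So
$r^l\tilde R^{(l)}(\theta)-\dv^2H_{l+2}$ is a homogeneous polynomial of
degree $l$ with coefficients $O(\|H_2\|)=O(\lambda^2)$. Since
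$f_l=r^lq_l\omega^{-n/2}$ by Lemma \ref{B1}, we may replace $\psi$ in
\eqref{last} by $\lambda^4v^{(2)}+\lambda^5v^{(3)}$. Finally, \eqref{scales}
shows that
\[
u(0)^{-1}\tilde\xi_{0,\mu}(\lambda y)
=\big(U+\lambda^4v^{(2)}+\lambda^5v^{(3)}\big)(y)+O_2(\lambda^6U).
\]
Returning to $x=\lambda y$, we obtain \eqref{profile}. Theorem \ref{local}
is proved. \qed

\section{The proofs of Theorem \ref{global} and Corollary \ref{energy}}
\label{sec3}

Now constants depend on $(M,g)$ and $\epsilon$. Let $\Lambda=u(P_1)=\max u$.
Testing \eqref{Y} with the first eigenfunction of $-L_g$ shows that the first
eigenvalue is positive and that $\Lambda\ge c$. If $\Lambda$ is bounded
above, then $\log u$ is bounded in $C^2$, and both statements hold with
$m=1$. So let $\Lambda$ be large.

Theorem \ref{local} at $P_1$, with $\bar b=1$, gives $\min u\le C/\Lambda$.
The Green function of $-L_g$ has a positive lower bound, so
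\begin{equation}\label{mass}
\int_Mu^p\le C\min u\le C/\Lambda .
\end{equation}
Hence $-\int_MuL_gu=n(n-2)\int_Mu^{p+1}\le C$, which proves the corollary.

Suppose that $u(P)$ is large and that $u\le u(P)$ in the geodesic ball
$B(P,2s)$, where $s=u(P)^{-(p-1)/2}$. The Harnack inequality gives
$u\ge cu(P)$ in $B(P,s)$. As $p-\frac n2(p-1)\ge-1$, it follows that
$\int_Mu^p\ge c/u(P)$. By \eqref{mass} there is a constant $\bar b\ge1$ such
that
\begin{equation}\label{height}
\Lambda\le\bar b\,u(P).
\end{equation}
Fix this $\bar b$. By Theorem \ref{local} there is $\delta>0$ such that, at
every critical point $P$ satisfying \eqref{height}, the estimates
\eqref{weyl} and \eqref{profile} hold and $u$ is comparable to $\xi_{P,\mu}$
in $B(P,\delta)$, where $\mu=u(P)^{2/(n-2)}$. In particular
\begin{equation}\label{ring}
c/\Lambda\le u\le C/\Lambda\le1\qquad
\text{in }B(P,\delta)\setminus B(P,\delta/4).
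\end{equation}

Fix a large constant $C_1>1$ with $2C_1^{-\epsilon/2}\le\delta/2$. Suppose
that local maximum points $P_1,\dots,P_j$ satisfying \eqref{height} have been
chosen. Let $P$ maximize $u$ on
\[
\Omega_j=M\setminus\bigcup_{i\le j}B(P_i,\delta/2).
\]
If $u(P)\le C_1$, we stop. Otherwise \eqref{ring} shows that
$\dist_g(P,P_i)\ge\delta$ for all $i\le j$. Then $u\le u(P)$ in
$B(P,\delta/2)$, so $P$ is a local maximum point satisfying \eqref{height},
and we put $P_{j+1}=P$. The points are $\delta$-separated, so the process
stops at some $m\le C$. This gives \eqref{sep}, \eqref{weyl} and
\eqref{profile}.

Outside the balls $B(P_i,\delta/4)$ we now have $u\le C_1$. Each point of
$\Omega_m$ is joined to the nearest sphere $\partial B(P_i,\delta/2)$ by a
minimizing geodesic lying in $\Omega_m$. The Harnack inequality along it and
\eqref{ring} show that $u$ is comparable to $1/\Lambda$ in $\Omega_m$. Each
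$\xi_{P_i,\mu_i}$ is at least $c/\Lambda$ everywhere, at most $C/\Lambda$
outside $B(P_i,\delta/2)$, and comparable to $u$ inside that ball. This
proves \eqref{sum}. \qed

\appendix
\section{Appendix: Some inequalities for polynomial tensors}\label{appA}

We write $(\cdot,\cdot)$ for the inner product of $L^2(\Sp)$, $\partial$ for
the full Euclidean derivative, and $r=|y|$. For homogeneous polynomials
$F,F'$ of degrees $k,l$, and for a homogeneous polynomial vector field $V$ of
degree $k$,
\begin{gather}
(\partial F,\partial F')=kl(F,F')+(\nabla_{\Sp}F,\nabla_{\Sp}F')
=k(k+l+n-2)(F,F')-(\Delta F,F'),\label{green}\\
\int_{\Sp}\dv V=(k+n-1)\int_{\Sp}V\cdot y .\label{gauss}
\end{gather}
If $h\in\cH_k$, then $y\cdot\dv h=0$. The divergence of a vector field
tangent to all the spheres $\partial B_r$ has integral zero over each of
them. So for every smooth vector field $V$ and function $F$,
\begin{equation}\label{parts}
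\int_{\partial B_r}h\cdot\partial V=-\int_{\partial B_r}V\cdot\dv h,\qquad
\int_{\partial B_r}h\cdot\partial^2F=\int_{\partial B_r}F\dv^2h .
\end{equation}

\begin{lem}\label{A1}
Let $h\in\cH_k$. Then $\dv^2h$ is zero if $k=2,3$, and harmonic if $k=4,5$.
If $\dv^2h=0$, then $h$ has mean zero on $\Sp$.
\end{lem}

\begin{proof}
The polynomial $\dv^2h$ is homogeneous of degree $k-2$. By \eqref{parts} it
is orthogonal to the spherical harmonics of degrees $0$ and $1$. This gives
the first assertion. For the second, take $F=y_iy_j$ in \eqref{parts}.
\end{proof}

Define
\[
\cB(h,h')=(\partial h,\partial h')-2(\dv h,\dv h').
\]

\begin{lem}\label{A2}
Let $h\in\cH_k$ and $\dv^2h=0$. Then $\cB(h,h)\ge7\|h\|^2$ if $k=3$, and
$\cB(h,h)\ge12\|h\|^2$ if $k=4$. If $k=2$, then $\cB(h,h')=2(n+l)(h,h')$ for
all $h'\in\cH_l$.
\end{lem}

\begin{proof}
Let $V=\dv h$ and $\Sigma_{ij}=\partial_iV_j+\partial_jV_i$. The components
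of $V$ contain spherical harmonics of degree at most $k-1$, so \eqref{green}
gives
\[
\|\partial V\|^2\le(k-1)(n+2k-4)\|V\|^2 .
\]
Apply \eqref{gauss} to $V_i\partial_iV$. Since $\dv V=0$ and $y\cdot V=0$,
\[
\int_{\Sp}\partial_iV_j\,\partial_jV_i=-(n+2k-4)\|V\|^2 .
\]
Thus $\|\Sigma\|^2\le2(k-2)(n+2k-4)\|V\|^2$. Moreover $\Sigma y=(k-2)V$, so
the restriction $\Sigma'$ of $\Sigma$ to the tangent spaces of $\Sp$
satisfies
\[
\|\Sigma'\|^2=\|\Sigma\|^2-2(k-2)^2\|V\|^2\le2(k-2)(n+k-2)\|V\|^2 .
\]
By \eqref{parts}, $2\|V\|^2=-(h,\Sigma)\le\|h\|\,\|\Sigma'\|$. Therefore
\begin{equation}\label{div}
2\|\dv h\|^2\le(k-2)(n+k-2)\|h\|^2 .
\end{equation}

The entries of $h$ have mean zero, and they are even if $k=4$. So
\eqref{green} and the Poincar\'e inequality give
$\|\partial h\|^2\ge(9+n-1)\|h\|^2$ for $k=3$ and
$\|\partial h\|^2\ge(16+2n)\|h\|^2$ for $k=4$. Subtracting \eqref{div} leaves
$7\|h\|^2$ and $12\|h\|^2$.

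If $k=2$, then $\dv h=0$ by \eqref{div}. The entries of $h$ are quadratic
forms of mean zero, hence harmonic, and \eqref{green} gives the last
assertion.
\end{proof}

\begin{lem}\label{A3}
Let $\kappa=\frac{(n-2)(n+1)}{n-1}$. Every $h\in\cH_4$ can be written as
$S+K$ with $S,K\in\cH_4$, where $\dv^2K=0$, $S$ is orthogonal to $K$ and to
$\cH_2$, and
\[
\cB(h,h)=(20-2\kappa)\|S\|^2+\cB(K,K),\qquad\|\dv^2h\|^2=2n\kappa\|S\|^2 .
\]
\end{lem}

\begin{proof}
By Lemma \ref{A1}, $\dv^2h=n\kappa Y$, where $Y=Ay\cdot y$ for a trace-free
symmetric matrix $A$. Put
\[
S=r^4A-r^2(Ay\otimes y+y\otimes Ay)+\frac{n-2}{n-1}\,Y\,y\otimes y
+\frac{r^2Y}{n-1}\,I\in\cH_4 .
\]
Differentiation gives $\dv S=-\kappa(r^2Ay-Yy)$ and $\dv^2S=n\kappa Y$. So
$K=h-S$ has $\dv^2K=0$.

Write $\equiv$ for equality up to terms of the forms $y\otimes V$,
$V\otimes y$ and $FI$. Such terms are pointwise orthogonal to every $\cH_l$.
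We have
\[
S\equiv r^4A,\qquad\Delta S\equiv\big(4(n+2)-4\big)r^2A,\qquad
\partial\dv S\equiv-\kappa r^2A .
\]
The first relation and Lemma \ref{A1} show that $S$ is orthogonal to $K$ and
to $\cH_2$. For $h'\in\cH_4$, \eqref{green} and \eqref{parts} give
\[
(\partial S,\partial h')=\big(4(n+6)-4(n+1)\big)(S,h')=20(S,h'),\qquad
(\dv S,\dv h')=\kappa(S,h').
\]
So $\cB(S,h')=(20-2\kappa)(S,h')$, which yields the formula for $\cB(h,h)$.
Finally $\|\dv^2S\|^2=(S,\partial^2(n\kappa Y))=2n\kappa\|S\|^2$ by
\eqref{parts}.
\end{proof}

\begin{prop}\label{form}
Let $n=10$ or $11$, and let $h=h_2+h_3+h_4$ with $h_k\in\cH_k$ and
$a_k=\|h_k\|$. Define $\cE$ by \eqref{cE} and $D$ by \eqref{D}. There are
$c,\rho_0>0$, depending only on $n$, such that
\[
\mathcal Q:=\int_{B_\rho}U^2\,\cE\cdot\dot h\ge cD(\rho)\qquad
\text{for }\rho\ge\rho_0 .
\]
\end{prop}

\begin{proof}
Let $I_m=\int_0^\rho U^2r^{m+n-3}dr$. We have
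\[
U^2\Big(-\frac12\Delta h+\frac{n-2}\omega\dot h\Big)
=-\frac12\partial_i(U^2\partial_ih),\qquad\dot h=\sum_llh_l .
\]
We integrate this term by parts over $B_\rho$, and use \eqref{parts} for the
term $\partial\dv h$. The part of $\mathcal Q$ which does not contain $\phi$
becomes
\[
\frac12\sum_{k,l}l\,I_{k+l}\,\cB(h_k,h_l)
-\frac1{2\rho}\int_{\partial B_\rho}U^2|\dot h|^2 .
\]
The terms with $k+l$ odd vanish by parity. The boundary term is
$O(\sum_ka_k^2\rho^{2k+2-n})$, which is $o(1)D(\rho)$ as $\rho\to\infty$.

By \eqref{q}, $q_2/\omega\ge r^2/(6(n-4))$. So, by \eqref{parts}, the part
which contains $\phi$ is
\[
\frac{2(n-2)}{n-1}\int_{B_\rho}U^2\,\frac{q_2}\omega\,(\dv^2h_4)^2
\ge\frac{n-2}{3(n-1)(n-4)}\,I_8\,\|\dv^2h_4\|^2 .
\]

Write $h_4=S+K$ as in Lemma \ref{A3}, so that $a_4^2=\|S\|^2+\|K\|^2$. The
total coefficient of $2I_8\|S\|^2$ is
\[
20-2\kappa+\frac{n(n-2)\kappa}{3(n-1)(n-4)}=
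\begin{cases}\frac49+\frac{40}{81}\cdot\frac{88}9,&n=10,\\[2pt]
-\frac85+\frac{33}{70}\cdot\frac{54}5,&n=11,\end{cases}
\]
which exceeds $3$ in both cases. With Lemma \ref{A2} we arrive at
\[
\mathcal Q\ge\Big[2(n+2)I_4a_2^2-6(n+4)I_6a_2\|K\|+24I_8\|K\|^2\Big]
+\frac{21}2I_6a_3^2+6I_8\|S\|^2-o(1)D(\rho).
\]

If $n=10$, then $I_4$ and $I_6$ have finite positive limits and
$I_8=\log\rho+O(1)$. The mixed term is absorbed for large $\rho$.

If $n=11$, then $I_m$ tends to the beta integral
$\frac12\mathrm B\big(\frac{9+m}2,\frac{9-m}2\big)$ for $m=4,6,8$. These
limits are in the ratio $3:13:195$. The bracket therefore tends to a positive
multiple of
\[
a_2^2-15a_2\|K\|+60\|K\|^2,
\]
which is positive definite because $15^2<4\cdot60$.
\end{proof}

\section{Appendix: The explicit solution of the ODE}\label{appB}

For $l=2,3$ put
\begin{equation}\label{q}
q_l=\frac1{2(l+1)(n-4)}
\Big[\omega^2+\frac{4(n-1)}{l(n-2)}\Big(\omega+\frac2{l-1}\Big)\Big].
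\end{equation}

\begin{lem}\label{B1}
Let $n=10$ or $11$. If $Y$ is a homogeneous harmonic polynomial of degree
$l\in\{2,3\}$, then $\cL(Yq_l\omega^{-n/2})=-YU$. The only solution of
\eqref{ode} is $f_l=r^lq_l\omega^{-n/2}$.
\end{lem}

\begin{proof}
We have
$\Delta(Y\omega^s)=Y\big[2s(n+2l+2s-2)\omega^{s-1}-4s(s-1)\omega^{s-2}\big]$.
Hence
\[
\cL(Y\omega^{j-\frac n2})=Y\omega^{-\frac n2-1}
\big[-2(n-2j)(l+j-1)\omega^j+4j(n+1-j)\omega^{j-1}\big].
\]
Adding the cases $j=2,1,0$ with the coefficients in \eqref{q} gives the first
assertion. It follows that $r^lq_l\omega^{-n/2}$ solves \eqref{ode}. If $f$
is the difference of two solutions, then $f(r)Y(\theta)$ is bounded and is
annihilated by $\cL$ away from the origin. The singularity is removable, and
(N) forces $f=0$ because $l\ge2$.
\end{proof}

\section{Appendix: The sixth derivative in Theorem \ref{local}(ii)}
\label{appC}

This example is not used in the proofs. Let $Y=x_1x_2x_3$, and let $H$ be
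$|x|^4$ times the orthogonal projection of $\partial^2Y$ onto the trace-free
symmetric matrices which annihilate $x$. Then $0\ne H\in\cH_5$, and
$(\dv^2H,Y)=\|H\|^2>0$ by \eqref{parts}. Take a cutoff function $\chi$ equal
to $1$ near $0$, and put $g_s=\exp(\chi(|x|/s)H)$ on $B_1$. The coordinates
are conformal normal for $g_s$, with $\varphi\equiv1$. Here $v^{(2)}=0$,
while $v^{(3)}\ne0$ is independent of $s$. As $s\to0$, the metrics stay
bounded in $C^5$ and converge to the flat metric in $C^4$.

Fix $\mu>1$, $p=\frac{n+2}{n-2}$ and $\xi=\mu^{(n-2)/2}U(\mu x)$. The
linearized Dirichlet problem at $\xi$ in the flat ball $B_1$ is invertible,
since it corresponds to $\Delta_{\mathbb S^n}+n$ on a cap other than a
hemisphere. The implicit function theorem gives locally unique solutions
$u_s$ for $g_s$ with the boundary values of $\xi$, and $u_s\to\xi$ in $C^2$.
They are invariant under the sign changes of coordinates which preserve $Y$,
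so $\nabla u_s(0)=0$. If \eqref{profile} held with constants depending only
on the $C^5$ norm, then letting $s\to0$ would give
$\mu^{-5}|v^{(3)}(y)|\le C\mu^{-6}$ for $|y|\le\delta\mu$. This is false for
large $\mu$.

\end{document}
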